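\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sV}{{\mathsf V}}
\newcommand{\sW}{{\mathsf W}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Critical curve and life span]{The critical curve and the sharp life span for a system of wave equations with mixed nonlinear terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the system $\square u=|v|^q$, $\square v=|\pa_tu|^p$ in $n\ge2$ space dimensions with small data. We prove blow-up whenever
\[
\max\{q+1+p^{-1},\ p+1+(pq)^{-1}\}\ge\tfrac{n-1}2(pq-1).
\]
This enlarges the known blow-up region and settles a conjecture of Dai, Fang and Wang. For $n=2,3$ we prove global existence for all other $p,q>1$, without any symmetry assumption, and we determine the order of the life span at every point on and below the critical curve. For $n\ge4$ we obtain matching existence results for radial data, in a range of exponents which meets both branches of the curve.
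\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the system
\begin{equation}\label{sys}
\square u=|v|^q,\qquad \square v=|\pa_tu|^p
\end{equation}
in $[0,T)\times\R^n$, where $n\ge2$ and $p,q>1$. The initial data are
\begin{equation}\label{data}
(u,\pa_tu,v,\pa_tv)|_{t=0}=\ep(f,g,\tilde f,\tilde g),\qquad
f,g,\tilde f,\tilde g\in C_0^\infty(\{|x|<1\}),
\end{equation}
with a small $\ep>0$, and all functions are real-valued. We ask for which $(p,q)$ small solutions are global, and how long they live otherwise.

For $\square u=|u|^q$ the threshold is the Strauss exponent; see \cite{J,GLS,YZ}. For $\square v=|\pa_tv|^p$ blow-up occurs when $p\le(n+1)/(n-1)$ \cite{Z}. Global existence above this value is known for $n=2,3$ \cite{HT,Tz}, while for $n\ge4$ the sharp results require radial symmetry \cite{HWY}. The system with nonlinear terms $|v|^q$, $|u|^p$ is treated in \cite{DGM,AKT}. For the system with $|\pa_tv|^q$, $|\pa_tu|^p$, see \cite{ISW} for blow-up and \cite{KKS,DLW} for the existence of radial solutions.

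To describe what is known about \eqref{sys}, we put $k=(n-1)/2$ and
\[
\Theta_1=\frac{q+1+p^{-1}}{pq-1}-k,\qquad
\Theta_2=\frac{p+1+(pq)^{-1}}{pq-1}-k,\qquad
\Theta=\max\{\Theta_1,\Theta_2\}.
\]
Hidano and Yokoyama \cite{HY} proved blow-up, with $T\le C\ep^{-1/\Theta_1}$, when $\Theta_1>0$ and $p<2n/(n-1)$. They showed that this bound is sharp for $p=q=2$, $n=2,3$. They also constructed global radial solutions for $n=3$, $2<p<3$, $q>2$, $\Theta_1<0$. Ikeda, Sobajima and Wakasa \cite{ISW} extended the blow-up region to
\begin{equation}\label{isw}
\max\Big\{\Theta_1,\ \frac{2+q^{-1}}{pq-1}-k\Big\}\ge0;
\end{equation}
see Palmieri and Takamura \cite{PT} for another proof and refined bounds. Dai, Fang and Wang \cite{DFW} proved blow-up for
\begin{equation}\label{dfw}
\frac{p+1}{pq-1}-k>0,\qquad k(q-1)<1.
\end{equation}
They also obtained global radial solutions for $n=3$, $2<p<3$, $q<2$, $\Theta_2<0$, and they conjectured that $\Theta_2=0$ is the critical curve for $n=3$, $q<2$. Both the second quantity in \eqref{isw} and the first quantity in \eqref{dfw} are strictly smaller than $\Theta_2$, so a gap remained even for radial solutions in three dimensions.

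We shall show that the critical curve is $\Theta=0$. It consists of the branch $\Theta_1=0$ for $q\ge(n+1)/(n-1)$ and the branch $\Theta_2=0$ for $q\le(n+1)/(n-1)$. The life span is described by
\begin{equation}\label{T}
\cT(\ep,c)=\begin{cases}
c\,t_\ep&(\Theta>0),\\
\exp(c\,\ep^{-p(pq-1)})&(\Theta_1=0>\Theta_2),\\
\exp(c\,\ep^{-pq(pq-1)})&(\Theta_2=0>\Theta_1),\\
\exp(c\,\ep^{-pq(pq-1)/(p^2q+1)})&(\Theta_1=\Theta_2=0),\\
\infty&(\Theta<0).
\end{cases}
\end{equation}
Here $t_\ep=\ep^{-1/\Theta}$ unless $n=2$ and $pq\le2$. In general $t_\ep>1$ is defined by
\[
\ep\max\{t_\ep^{\Theta_1},\,\ell(t_\ep)t_\ep^{\Theta_2}\}=1,\qquad
\ell(t)=\begin{cases}1&(kpq>1),\\ (\log t)^{1/2}&(n=2,\ pq=2),\\ t^{1/(pq)-1/2}&(n=2,\ pq<2).\end{cases}
\]

We begin with blow-up. A \emph{weak solution} on $[0,T)$ is a pair $(u,v)$ of locally integrable functions on $[0,T)\times\R^n$, supported in $\{|x|\le t+1\}$, such that $v\in L^q_{\rm loc}$, $\pa_tu\in L^p_{\rm loc}$, and \eqref{sys}--\eqref{data} holds against all test functions in $C_0^\infty([0,T)\times\R^n)$.

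\begin{theorem}\label{thm1}
Let $n\ge2$, $p,q>1$ and $\Theta\ge0$. Suppose that
\begin{equation}\label{sign}
\int\tilde g\,dx>0,\qquad \int g\,dx\ge0,\qquad \Big(\int f\,dx,\int g\,dx\Big)\ne(0,0).
\end{equation}
There are $C,\ep_0>0$ such that, if $0<\ep<\ep_0$ and \eqref{sys}--\eqref{data} has a weak solution on $[0,T)$, then $T\le\cT(\ep,C)$.
\end{theorem}

Condition \eqref{sign} follows from the sign conditions of \cite{HY}. When $kpq>1$ and $\Theta_1>\Theta_2$, the bound agrees with those of \cite{ISW,PT}. The new branch comes from the following mechanism. If $q<(n+1)/(n-1)$, the free part of $v$ makes $t^k\pa_tu$ grow along the light cone. This growth is then carried into the interior of the cone by the equation for $v$.

In two and three dimensions the converse holds for all exponents and all data.

\begin{theorem}\label{thm2}
Let $n=2$ or $3$, and let $p,q>1$. There are $c,\ep_0>0$ such that, for $0<\ep<\ep_0$, the problem \eqref{sys}--\eqref{data} has a unique solution on $[0,\cT(\ep,c))$ with
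\[
u,v\in C([0,T];H^1)\cap C^1([0,T];L^2),\qquad v,\ \pa_tu\in L^\infty([0,T]\times\R^n)
\]
for every $T<\cT(\ep,c)$. In particular, the solution is global if $\Theta<0$.
\end{theorem}

Thus, for $n=2,3$ and data satisfying \eqref{sign}, the life span lies between $\cT(\ep,c)$ and $\cT(\ep,C)$ for all $p,q>1$. The main difficulty is that $p$ or $q$ may be arbitrarily close to $1$, so the equations cannot be differentiated twice. We commute them only with the scaling vector field and with slightly more than one angular derivative. The bound on $\pa_tu$ in $L^\infty$ is then recovered from a conformal identity and the positivity of the fundamental solution.

In higher dimensions our existence result is partial.

\begin{theorem}\label{thm3}
Let $n\ge4$, $1<p<(n+2)/(n-2)$, $1<q<n/(n-2)$, and let the data be radial. There are $c,\ep_0>0$ such that, for $0<\ep<\ep_0$, the problem \eqref{sys}--\eqref{data} has a weak solution on $[0,\cT(\ep,c))$.
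\end{theorem}

This range contains a neighborhood of the point $\Theta_1=\Theta_2=0$, at which $k(q-1)=1$ and $k(p-1)=1+(pq)^{-1}$. Hence all five cases of \eqref{T} occur, and are sharp, in every dimension. For $n\ge4$ we do not discuss uniqueness, and we leave open the existence problem for non-radial data and for other exponents.

Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 2, 3 and 4. In the proofs we move the initial time to $t=2$, so that solutions are supported in $\{t\ge2,\ t-|x|\ge1\}$, and we write $w=\pa_tu$. Implicit constants may depend on $n,p,q$ and the data, but not on $\ep$. We also set
\[
a=1-k(q-1),\qquad b=1-k(p-1),\qquad B=b+(pq)^{-1},
\]
so that
\begin{equation}\label{id}
(pq-1)\Theta_1=a+qB,\qquad (pq-1)\Theta_2=pa+B,\qquad q\Theta_2=a+\Theta_1.
\end{equation}

\section{Proof of Theorem \ref{thm1}}

We derive a closed integral inequality for
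\[
H(t)=\int_2^t\!\int_{\R^n}|w|^p\,dxds.
\]
The tool is the Radon transform, whose use in critical blow-up problems is due to Yordanov and Zhang \cite{YZ}. On the critical curve we need the following lemma, a variant of the slicing argument of \cite{AKT}.

\begin{lemma}\label{double}
Let $\mu\ge0$, $A,M>0$ and $T\ge2^{10}$. Suppose that a continuous function $h$ satisfies $M\le h\le A$ on $[\sqrt T,T)$ and
\begin{equation}\label{hint}
h(2t)\ge A^{-1}\int_{2\sqrt T}^{t/2}\Big(\log\frac t\sigma\Big)^\mu h(\sigma/2)^{pq}\,\frac{d\sigma}\sigma
\qquad(4\sqrt T\le t<T/2).
\end{equation}
Then $\log T\le C(1+M^{-(pq-1)/(\mu+1)})$, where $C$ depends only on $A$, $\mu$ and $pq$.
\end{lemma}

\subsection{Proof of Lemma \ref{double}}
Define
\[
M_j=2^jM,\qquad L_j^{\mu+1}=2A(\mu+1)M_j^{1-pq},\qquad t_0=\sqrt T,\qquad t_{j+1}=8e^{L_j}t_j.
\]
Assume that $h\ge M_j$ on $[t_j,T)$. If $t_{j+1}\le2t<T$, then the part $\sigma\ge2t_j$ of \eqref{hint} gives
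\[
h(2t)\ge A^{-1}M_j^{pq}\int_{\log2}^{\log2+L_j}\lambda^\mu d\lambda\ge2M_j .
\]
Hence $h\ge M_j$ on $[t_j,T)$ for all $j$. If $J$ is the first index with $M_J>A$, then $t_J\ge T$. Therefore $\frac12\log T\le J\log8+\sum_jL_j$. Since $J\lesssim1+\log(A/M)$ and $\sum_jL_j\lesssim M^{-(pq-1)/(\mu+1)}$, the lemma follows. \qed

\subsection{Proof of Theorem \ref{thm1}}
Let a weak solution exist on $[2,2T)$, where $2^{10}\le T<\infty$. It suffices to bound $T$.

\emph{An upper bound for $H$.} We use the test function method (cf.\ \cite{MP,ISW}). Fix $4\le t<T$. Let $\eta(s)=\eta_0(s/t)^N$, where $N$ is large and $\eta_0\ge0$ is a smooth cut-off which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $I=\iint|w|^p\eta$ and $J=\iint|v|^q\eta$. Since $\int g$ and $\int\tilde g$ are non-negative, the equations and H\"older's inequality give
\[
I\le\iint v\eta''\lesssim t^{-2+(n+1)(1-1/q)}J^{1/q},\qquad
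J\le-\iint w\eta'\lesssim t^{-1+(n+1)(1-1/p)}I^{1/p}.
\]
Eliminating $J$, we obtain
\begin{equation}\label{univ}
h(t):=t^{-\nu}H(t)\lesssim1,\qquad
\nu=n+1-\frac{p(2q+1)}{pq-1}=k+b-p\Theta_1 .
\end{equation}

\emph{Reduction to one dimension.} Let $R\phi(z)$ be the average over $\omega\in S^{n-1}$ of $\int_{x\cdot\omega=z}\phi\,dS$. Then $R\phi$ is even, $\int R\phi\,dz=\int\phi\,dx$, and $R\Delta=\pa_z^2R$. So $Ru$ and $Rv$ are given by d'Alembert's formula, with the non-negative sources $R|v|^q$ and $R|w|^p$. The inequalities below hold almost everywhere.

If $4\le\sigma\le t$, the backward triangle with vertex $(t,t-\sigma)$ contains the support of the data and the set $\{(s,z):2\le s\le\sigma/2,\ |z|\le s\}$. Hence
\[
Rv(t,t-\sigma)\ge\frac\ep2\int\tilde g\,dx+\frac12H(\sigma/2).
\]
The set $\{x\cdot\omega=t-\sigma,\ |x|\le t\}$ has measure $O((t\sigma)^k)$. H\"older's inequality therefore yields
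\begin{equation}\label{Rv}
R|v|^q(t,t-\sigma)\gtrsim(t\sigma)^{-k(q-1)}\big(\ep+H(\sigma/2)\big)^q\qquad(4\le\sigma\le t).
\end{equation}
Next we differentiate the formula for $Ru$ in $t$ and drop the integral along one of the two characteristics. For $t\ge4$ and $0<\sigma\le t$ this gives
\begin{equation}\label{Rw}
Rw(t,t-\sigma)\ge\frac\ep2G(2-\sigma)+\frac12\int_2^tR|v|^q(s,s-\sigma)\,ds,
\qquad G=Rg-(Rf)'.
\end{equation}
The function $G$ is supported in $[-1,1]$, and $\int G\,dz=\int g\,dx$, $\int zG\,dz=\int f\,dx$. By \eqref{sign}, $G$ is positive on some interval. Thus $Rw(t,t-\sigma)\gtrsim\ep$ for $\sigma$ in a fixed subinterval of $[1,3]$. For $4\le\sigma\le t$, \eqref{Rv} and \eqref{Rw} give
\begin{equation}\label{Rw2}
Rw(t,t-\sigma)\gtrsim\sigma^{-k(q-1)}\big(\ep+H(\sigma/2)\big)^q\int_\sigma^ts^{a-1}ds .
\end{equation}

\emph{The integral inequality.} Let $\bar w(t,r)$ be the spherical mean of $|w|$. For $z>0$ we have $R|w|(t,z)=c_n\int_z^t\bar w(t,r)(r^2-z^2)^{k-1}r\,dr$. Hence, for $\sigma\le t/2$,
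\[
(t\sigma)^{-k}|Rw(t,t-\sigma)|\lesssim\int_0^1\bar w(t,t-\theta\sigma)(1-\theta)^{k-1}d\theta .
\]
Since $\int_0^1\theta^{-1/p}(1-\theta)^{k-1}d\theta<\infty$, Minkowski's inequality implies
\[
H'(t)=\|w(t)\|_{L^p}^p\gtrsim t^{k+b-1}\int_0^{t/2}\sigma^{-kp}|Rw(t,t-\sigma)|^pd\sigma .
\]
We insert the two lower bounds for $Rw$ and integrate over $[t,2t]$. For $16\le t<T/2$ the result is
\begin{equation}\label{main}
h(2t)\gtrsim t^{p\Theta_1}\bigg\{\ep^p+\int_4^{t/2}\sigma^{-kpq}\big(\ep+H(\sigma/2)\big)^{pq}\Big(\int_\sigma^ts^{a-1}ds\Big)^pd\sigma\bigg\}.
\end{equation}

\emph{The case $\Theta>0$.} We drop $H$ in \eqref{main}, and use $\int_{t/2}^ts^{a-1}ds\approx t^a$ and $\int_4^{t/2}\sigma^{-kpq}d\sigma\approx\ell(t)^{pq}$. By \eqref{id} and \eqref{univ},
\[
(\ep t^{\Theta_1})^p+(\ep\ell(t)t^{\Theta_2})^{pq}\lesssim h(2t)\lesssim1 .
\]
Taking $t=T/3$, we get $T\lesssim t_\ep$.

\emph{The case $\Theta=0$.} We write $H(\sigma/2)\approx\sigma^{\nu}h(\sigma/2)$ in \eqref{main}, and check the hypotheses of Lemma \ref{double} with $h\gtrsim M$.

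If $\Theta_1=0>\Theta_2$, then $\nu-k=b$ and $p(a+qb)=-1$. Using $\int_\sigma^ts^{a-1}ds\gtrsim\sigma^a$, we obtain \eqref{hint} with $\mu=0$. We may take $M=\ep^p$.

If $\Theta_2=0>\Theta_1$, then $\Theta_1=-a$ and $\nu-k=-1/(pq)$. Using $\int_\sigma^ts^{a-1}ds\gtrsim t^a$, we obtain \eqref{hint} with $\mu=0$. The part $4\le\sigma\le5$ of \eqref{main} allows $M=\ep^{pq}$.

If $\Theta_1=\Theta_2=0$, then $a=0$ and $\nu-k=-1/(pq)$. We obtain \eqref{hint} with $\mu=p$, and the part $4\le\sigma\le5$ allows $M=\ep^{pq}(\log T)^p$.

In the first two cases Lemma \ref{double} is the desired bound. In the third it gives $(\log T)^{p^2q+1}\lesssim\ep^{-pq(pq-1)}$. \qed

\section{Proof of Theorem \ref{thm2}}

Let $r=|x|$, $\sigma=t-r$, $\rho^2=t^2-r^2$, $\pa=(\pa_t,\nabla)$ and $L_0=t\pa_t+x\cdot\nabla$. We denote by $EF$ the solution of $\square\phi=F$ with zero data at $t=2$. For $n=2,3$ the operator $E$ is convolution with a positive measure. From now on $T,S,T',S'$ are dyadic numbers with $1\le S\le T$, $1\le S'\le T'$ and $T,T'\ge2$. We set
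\begin{gather*}
Q_{T,S}=\{T\le t<2T,\ S\le\sigma<2S\},\qquad \kappa(\lambda)=\min\{1,\lambda^k\},\\
[F]_{T,S}=(TS)^{-1/2}\|F\|_{L^2(Q_{T,S})},\qquad
\lb F\rb_{T,S}=T^k\|F\|_{L^\infty(Q_{T,S})} .
\end{gather*}
Note that $[F]_{T,S}\lesssim\lb F\rb_{T,S}$. If $F$ is supported in $Q_{T',S'}$, then $EF$ vanishes on $Q_{T,S}$ unless $T'\le T$ and $S'\le S$.

Fix $1<s<\min\{p,q,2\}$, and let $\Lambda=(1-\Delta_{S^{n-1}})^{s/2}$ act in the angular variable; compare the use of angular regularity in \cite{LS,FW}. This operator commutes with $E$, $L_0$, $\pa_t$ and multiplication by functions of $(t,r)$. For $n=2,3$ we have $H^s(S^{n-1})\subset L^\infty$ and
\begin{equation}\label{moser}
\big\||\psi|^\alpha\big\|_{H^s(S^{n-1})}\lesssim\|\psi\|_{L^\infty}^{\alpha-1}\|\psi\|_{H^s(S^{n-1})}\qquad(\alpha=p,q).
\end{equation}
The latter is the estimate for powers in $H^s\cap L^\infty$, $s<\alpha$, of \cite[Section 5.4]{RS}, applied in local charts.

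The proof rests on three lemmas.

\begin{lemma}\label{L2}
Suppose that $n=2,3$, or that $n\ge4$ and $F$ is radial. Let $F\in L^2$ be supported in $Q_{T',S'}$, and let $\phi=EF$. Then
\begin{gather}
r^k\|\phi(t,r\,\cdot)\|_{L^2(S^{n-1})}\lesssim\kappa(T'/S)\,T'S'[F]_{T',S'}\quad\text{on }Q_{T,S},\label{sph}\\
[\phi]_{T,S}+[L_0\phi]_{T,S}+[\sigma\pa\phi]_{T,S}\lesssim\kappa(T'/S)\,T'S'[F]_{T',S'}.\label{en}
\end{gather}
\end{lemma}

\begin{lemma}\label{Linf}
Let $n=2,3$, and let $\chi'$ be the characteristic function of $Q_{T',S'}$. For $h$ supported in $\{\sigma\ge1\}$ we have
\begin{align}
\lb E(\chi'|h|)\rb_{T,S}&\lesssim\kappa(T'/S)\,T'S'\lb h\rb_{T',S'},\label{pt1}\\
\lb E(\chi'|h|)\rb_{T,S}&\lesssim\kappa(T'/S)\,T'S'\sum_{S'/2\le S''\le2S'}\big([\Lambda h]_{T',S''}+[L_0h]_{T',S''}\big).\label{pt2}
\end{align}
\end{lemma}

The third lemma concerns non-negative arrays, and holds for every $n\ge2$. We put
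\[
m(T)=\ep+\ep^q\sum_{T'\le T}T'^a\ell(T')^q .
\]

\begin{lemma}\label{seq}
Given $C_0$, there are $K,c,\ep_0>0$ with the following property. Let $0<\ep<\ep_0$ and $T_*\le\cT(\ep,c)$. Suppose that for $S\le T\le T_*$
\begin{align}
\sV(T,S)&\le C_0\ep S^{-k}+C_0\sum_{T'\le T}\kappa(T'/S)\,T'^b\sum_{S'\le T'}S'\sW(T',S')^p,\label{V}\\
S\,\widehat\sW(T,S)&\le C_0\ep S^{-k}+C_0\sum_{T'\le T}T'^a\sum_{S'\le\min\{2S,T'\}}S'\sV(T',S')^q.\label{W}
\end{align}
If
\begin{equation}\label{ball}
\Big(\sum_{S\le T}S\,\sW(T,S)^p\Big)^{1/p}\le Km(T)\qquad\text{for all }T\le T_*,
\end{equation}
then $\widehat\sW$ also satisfies \eqref{ball}.
\end{lemma}

\emph{Proof of Theorem \ref{thm2}.} We first record bounds for a free wave $\phi$ whose data at $t=2$ are supported in the unit ball. Let $\theta(t)$ be smooth, equal to $0$ near $t=2$ and to $1$ for $t\ge3$. Then
\begin{equation}\label{cut}
\phi=(1-\theta)\phi+E(2\theta'\pa_t\phi+\theta''\phi).
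\end{equation}
The energy inequality and \eqref{en} give
\begin{equation}\label{free}
[\phi]_{T,S}+[L_0\phi]_{T,S}+[\sigma\pa\phi]_{T,S}\lesssim S^{-k}\|(\phi,\pa_t\phi)(2)\|_{H^1\times L^2}.
\end{equation}
If the data are smooth, \eqref{cut} and \eqref{pt1} give $\lb\phi\rb_{T,S}\le CS^{-k}$. By positivity, the same is true for data $(0,\psi)$ with $|\psi|$ bounded by a function in $C_0^\infty(\{|x|<1\})$.

Let $T_*$ be the dyadic number with $T_*\le\cT(\ep,c)<2T_*$, or $T_*=\infty$ if $\Theta<0$. We work on $2\le t<2T_*$; this suffices after decreasing $c$. Let $D$ run over $\{1,L_0,\sigma\pa_t\}$ and $Z$ over $\{1,L_0,\Lambda\}$. These operators commute with one another. Define
\[
\sV(T,S)=\lb v\rb_{T,S}+\sum_{D,Z}[DZv]_{T,S},\qquad
\sW(T,S)=\lb w\rb_{T,S}+\sum_Z[Zw]_{T,S}.
\]
Suppose that $w\in C_tL^2$ is supported in $\{\sigma\ge1\}$, and satisfies $w(2)=\ep g$ and \eqref{ball}. Solve
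\begin{equation}\label{map}
\square v=|w|^p,\qquad \square u=F:=|v|^q
\end{equation}
successively, with the given data. Put $\widehat w=\pa_tu$, and let $\widehat\sW$ be its array. We claim that \eqref{V} and \eqref{W} hold with $C_0$ independent of $w$ and $\ep$.

\emph{The estimate of $v$.} We have $\square\Lambda v=\Lambda|w|^p$ and $\square L_0v=(L_0+2)|w|^p$. The data of $L_0v$ are $\ep$ times fixed smooth data, plus $(0,2\ep^p|g|^p)$. By the chain rule and \eqref{moser},
\[
\lb|w|^p\rb_{T',S'}+\sum_Z[Z|w|^p]_{T',S'}\lesssim T'^{\,b-1}\sW(T',S')^p .
\]
We split the sources into the sets $Q_{T',S'}$, and apply \eqref{en}, \eqref{pt1} and the bounds for free waves. This proves \eqref{V}.

\emph{The estimate of $[Z\widehat w]$.} In the same way, $[ZF]_{T',S'}\lesssim T'^{\,a-1}\sV(T',S')^q$. Hence $[\sigma\pa_tZu]_{T,S}$ is bounded by a multiple of the right-hand side of \eqref{W}. Since $L_0\pa_t=\pa_tL_0-\pa_t$, so is $S[Z\widehat w]_{T,S}$.

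\emph{The estimate of $\lb\widehat w\rb$.} The conformal operator
\[
\mathcal K=(t^2+r^2)\pa_t+2t\,x\cdot\nabla+(n-1)t=2t(L_0+k)-\rho^2\pa_t
\]
satisfies $\square\mathcal K=(\mathcal K+4t)\square$. Thus $u_1=(L_0+k)u$ and $u_2=\mathcal Ku$ obey
\begin{equation}\label{conf}
\begin{gathered}
\rho^2\widehat w=2tu_1-u_2,\\
\square u_1=(L_0+k+2)F,\qquad
\square u_2=2t(L_0+k+2)F-\rho^2\pa_tF .
\end{gathered}
\end{equation}
Their data are $\ep$ times fixed smooth data, plus $(0,O(\ep^q|\tilde f|^q))$. For non-smooth sources, these identities and the one for $L_0v$ hold in the sense of distributions. The data terms arise from differentiating the characteristic function of $\{t>2\}$.

Now $t\sigma\le\rho^2\le2t\sigma$, and $E$ is positive and involves only earlier times. It follows that
\[
\sigma|\widehat w|\lesssim|\phi_1|+|\phi_2|+\sum_DE\big(|v|^{q-1}|Dv|\big),
\]
where $\phi_1,\phi_2$ are free waves with $\lb\phi_i\rb_{T,S}\lesssim\ep S^{-k}$. On $Q_{T',S'}$ we have $|v|^{q-1}\le T'^{\,a-1}\sV(T',S')^{q-1}$. We apply \eqref{pt2} to $h=Dv$, noting that $\Lambda h=D\Lambda v$ and $L_0h=DL_0v$ are controlled by $\sV$. The inequality $xy^{q-1}\le x^q+y^q$ then completes the proof of \eqref{W}.

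\emph{Iteration.} Let $w_0$ be the time derivative of the free wave with data $\ep(f,g)$. Its array satisfies \eqref{W} with $\sV=0$, and hence \eqref{ball}. Define $v_j$, $u_{j+1}$ and $w_{j+1}=\pa_tu_{j+1}$ from $w_j$ by \eqref{map}. By Lemma \ref{seq}, every $w_j$ satisfies \eqref{ball}. In view of \eqref{V}, the functions $v_j$ and $w_j$ are bounded uniformly in $j$ on each compact time interval. On such an interval the energy inequality gives
\[
\|(v_{j+1}-v_j)(t)\|_{L^2}\le C\int_2^t\|w_{j+1}-w_j\|_{L^2}dt',\quad
\|(w_{j+2}-w_{j+1})(t)\|_{L^2}\le C\int_2^t\|v_{j+1}-v_j\|_{L^2}dt' .
\]
The differences therefore decay factorially in $j$. So $(u_j,v_j)$ converges in $C_tH^1\cap C_t^1L^2$ to a solution with $v$ and $\pa_tu$ bounded. The same inequalities and Gronwall's lemma prove uniqueness. \qed

\medskip
It remains to prove the three lemmas. For points $(t,x)\in Q_{T,S}$ and $(t',x')\in Q_{T',S'}$ we write $\Xi=(t-t')^2-|x-x'|^2$, and we abbreviate $[F]_{T',S'}$ to $[F]'$.

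\subsection{Proof of Lemma \ref{L2}}
By density we may assume that $F$ is smooth and compactly supported in the interior of $Q_{T',S'}$.

\emph{The case $S\ge8T'$.} Here $t-t'-|x-x'|\ge S/2$ and $t-t'\ge T/2$, so that $\Xi\gtrsim TS$. In this region the kernel of $E$ is $c_n\Xi^{-k}$, with $c_n=0$ for odd $n$. Moreover $\sigma|\pa\Xi|\lesssim\Xi$ and $|L_0\Xi|=|\Xi+\rho^2-\rho'^2|\lesssim\Xi$. Since $\|F\|_{L^1}\lesssim T'^{\,k+1}S'[F]'$, we obtain
\begin{equation}\label{far}
T^k\big(|\phi|+|L_0\phi|+\sigma|\pa\phi|\big)\lesssim S^{-k}\|F\|_{L^1}\lesssim(T'/S)^kT'S'[F]'
\end{equation}
on $Q_{T,S}$. This gives both estimates. It remains to prove them, for all $T$ and $S$, with $\kappa$ replaced by $1$.

\emph{Proof of \eqref{sph}.} Let first $n=2,3$ and let $F$ be radial. Then
\[
r^k\phi(t,r)=\iint_{t-t'>|r-r'|}\mathcal N_n(\mu)\,r'^kF(t',r')\,dr'dt',\qquad
\mu=\frac{r^2+r'^2-(t-t')^2}{2rr'},
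\]
where $\mathcal N_3$ is half the characteristic function of $(-1,1)$, and
\[
\mathcal N_2(\mu)=\frac1{2\sqrt2\,\pi}\int_0^{2\pi}(\cos\vartheta-\mu)_+^{-1/2}d\vartheta .
\]
In both cases $\mathcal N_n(\mu)\lesssim1+\log_+(1/|1+\mu|)$. On the domain of integration,
\[
|1+\mu|=\frac{|t'+r'-\sigma|\,(r+r'+t-t')}{2rr'}\ge\frac{|t'+r'-\sigma|}{2T'} .
\]
In the variables $t'\pm r'$ we thus see that $\iint_{Q_{T',S'}}\mathcal N_n^2\,dr'dt'\lesssim T'S'$. The Cauchy--Schwarz inequality gives $r^k|\phi|\lesssim T'S'[F]'$.

For general $F$, positivity, rotation invariance and Minkowski's inequality give $\|EF\|_{L^2(S^{n-1})}\le E(\|F\|_{L^2(S^{n-1})})$, as in \cite{LS}. So the radial case applies.

If $n\ge4$ and $F$ is radial, write $n=n_0+2j$ with $n_0\in\{2,3\}$. Let $P$ be a non-zero homogeneous harmonic polynomial of degree $j$ on $\R^{n_0}$. Then $\square(P\phi)=PF$ in $n_0$ space dimensions, and \eqref{sph} for $P\phi$ is \eqref{sph} for $\phi$.

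Integrating \eqref{sph}, we also get
\begin{equation}\label{zero}
[\phi]_{T,S}\lesssim T'S'[F]'\qquad\text{for all }T,S.
\end{equation}

\emph{Proof of \eqref{en}.} We use hyperbolic coordinates, as in \cite{Ta}; a related weighted energy estimate appears in \cite{DLW}. Write $\rho=e^\tau$ and $(t,x)=\rho y$ with $y\in\Hy^n$. Let $\xi$ be the distance from $y$ to the vertex, so that $t\pm r=e^{\tau\pm\xi}$. The function $\Phi=\rho^k\phi$ satisfies
\[
(\pa_\tau^2-\Delta_{\Hy^n}-k^2)\Phi=\rho^{k+2}F .
\]
It vanishes for $\tau<0$ and has compact support in $y$ for each $\tau$. We have $dtdx=\rho^{2k+2}d\tau dy$, and $\rho^2\approx TS$ on $Q_{T,S}$. Hence $[\psi]_{T,S}\approx\|\rho^k\psi\|_{L^2(Q_{T,S};\,d\tau dy)}$ for any $\psi$.

The form $\mathcal E(\Phi)=\int_{\Hy^n}(|\nabla_y\Phi|^2-k^2\Phi^2)\,dy$ is non-negative, since $k^2$ is the bottom of the spectrum of $-\Delta_{\Hy^n}$. On $Q_{T',S'}$ the variable $\tau$ ranges over an interval of bounded length. The energy identity therefore gives, for all $\tau$,
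\begin{equation}\label{hyp}
\big(\|\pa_\tau\Phi\|_{L^2(\Hy^n)}^2+\mathcal E(\Phi)\big)^{1/2}
\le\int\|\rho^{k+2}F\|_{L^2(\Hy^n)}d\tau\lesssim T'S'[F]' .
\end{equation}

The set $Q_{T,S}$ lies in $\{\tau\in I,\ \xi\in J\}$ for intervals $I,J$ of bounded length. Let $\tilde J$ be the unit neighborhood of $J$. Take $\vartheta(\xi)$ equal to $0$ on $J$ and to $\pi/2$ outside $\tilde J$, with $|\vartheta'|\le2$. The standard localization formula reads
\[
\mathcal E(\Phi\cos\vartheta)+\mathcal E(\Phi\sin\vartheta)=\mathcal E(\Phi)+\int|\vartheta'|^2\Phi^2dy .
\]
Since $\mathcal E(\Phi\sin\vartheta)\ge0$, it implies
\[
\int_{\xi\in J}|\nabla_y\Phi|^2dy\le\mathcal E(\Phi)+C\int_{\xi\in\tilde J}\Phi^2dy .
\]
We integrate this over $I$. The set $\{\tau\in I,\ \xi\in\tilde J\}$ meets a bounded number of the dyadic sets, so \eqref{zero} and \eqref{hyp} bound the result by $C(T'S'[F]')^2$.

Finally, $L_0=\pa_\tau$ and $\sigma=\rho e^{-\xi}$, while
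\[
\rho\pa_t=\cosh\xi\,\pa_\tau-\sinh\xi\,\pa_\xi,\qquad
\rho\pa_r=\cosh\xi\,\pa_\xi-\sinh\xi\,\pa_\tau,\qquad r=\rho\sinh\xi .
\]
Hence $\rho^k(|L_0\phi|+\sigma|\pa\phi|)\lesssim|\Phi|+|\pa_\tau\Phi|+|\nabla_y\Phi|$, and \eqref{en} follows. \qed

\subsection{Proof of Lemma \ref{Linf}}
If $S\ge8T'$, both estimates follow from \eqref{far}. At points with $r\ge t/2$ we apply \eqref{sph} to the radial majorant $\chi'h^*$, where $h^*(t,r)=\sup_\omega|h(t,r\omega)|$. This suffices, because $[h^*]'\lesssim\lb h\rb_{T',S'}$, and $[h^*]'\lesssim[\Lambda h]'$ by the Sobolev embedding on the sphere.

There remains the case $S<8T'$ and $r<t/2$, in which $T'\approx S\approx T$. We integrate along rays. Write $x'=t'z$, so that $dt'dx'=t'^ndt'dz$. On $Q_{T',S'}$ the variable $z$ lies in
\[
\mathcal A=\{z:\ S'/(2T')\le1-|z|\le2S'/T'\}.
\]
For fixed $z$,
\[
\Xi=(1-|z|^2)t'^2-2(t-x\cdot z)t'+\rho^2
\]
is a convex function of $t'$. The ray lies in the backward cone of $(t,x)$ exactly for $t'\le t_-$, where $t_-\le t$ is the smaller root. At this root
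\[
\tfrac14(\pa_{t'}\Xi)^2=|tz-x|^2-|x\wedge z|^2\ge\tfrac34|tz-x|^2,
\]
because $|x\wedge z|=t^{-1}|x\wedge(tz-x)|\le\frac12|tz-x|$. By convexity, $\Xi\gtrsim|tz-x|(t_--t')$ for $t'\le t_-$.

The kernel of $E$ is $(2\pi)^{-1}\delta(\Xi)$ for $n=3$ and $(2\pi)^{-1}\Xi^{-1/2}$ for $n=2$. In both cases its integral along the ray, against $t'^ndt'$, is $O(T^2|z-x/t|^{-k})$. Put $h^\sharp(z)=\sup_{t'}(\chi'|h|)(t',t'z)$. Since $|x/t|<1/2$ and $2k<n$, we have $\int_{\mathcal A}|z-x/t|^{-2k}dz\lesssim S'/T$. Therefore
\begin{equation}\label{ray}
E(\chi'|h|)(t,x)\lesssim T^2(S'/T)^{1/2}\|h^\sharp\|_{L^2(\mathcal A)} .
\end{equation}
Clearly $\|h^\sharp\|_{L^2(\mathcal A)}\lesssim T^{-k}(S'/T)^{1/2}\lb h\rb_{T',S'}$, which gives \eqref{pt1}. On the other hand, $L_0=t'\pa_{t'}$ along a ray, and so
\[
h^\sharp(z)^2\lesssim\frac1{T'}\int_{T'}^{2T'}\big(|h|^2+|L_0h|^2\big)(t',t'z)\,dt' .
\]
For $z\in\mathcal A$ this segment lies in $\{S'/2\le\sigma<4S'\}$. Hence
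\[
\|h^\sharp\|_{L^2(\mathcal A)}\lesssim T^{-k}(S'/T)^{1/2}\sum_{S'/2\le S''\le2S'}\big([h]_{T',S''}+[L_0h]_{T',S''}\big).
\]
Since $[h]\le[\Lambda h]$, this and \eqref{ray} give \eqref{pt2}. \qed

\subsection{Proof of Lemma \ref{seq}}
Norms in $\ell^p$ and $\ell^{pq}$ are taken over dyadic $S\le T$ unless otherwise stated. For an array $U$ define
\[
\mathcal P[U](T)=\bigg\|\sum_{T'\le T}T'^a\sum_{S'\le\min\{2S,T'\}}\Big(\frac{S'}S\Big)^{1-1/p}\big(S'^{1/(pq)}U(T',S')\big)^q\bigg\|_{\ell^p}.
\]
Then \eqref{W} implies $\|S^{1/p}\widehat\sW(T,S)\|_{\ell^p}\lesssim\ep+\mathcal P[\sV](T)$. By Minkowski's and Young's inequalities,
\begin{equation}\label{P}
\mathcal P[U](T)\lesssim\sum_{T'\le T}T'^a\big\|S^{1/(pq)}U(T',S)\big\|_{\ell^{pq}(S\le T')}^q .
\end{equation}
From \eqref{V} and \eqref{ball} we have $\sV\lesssim\ep S^{-k}+K^pN$, where
\[
N(T,S)=\sum_{T'\le T}\kappa(T'/S)\,T'^bm(T')^p .
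\]
Since $\|S^{1/(pq)-k}\|_{\ell^{pq}}\approx\ell(T)$, it follows that
\[
\|S^{1/p}\widehat\sW(T,S)\|_{\ell^p}\le C_1m(T)+C_1K^{pq}\mathcal P[N](T),
\]
with $C_1$ independent of $K$. We take $K=2C_1$. It then suffices to prove
\begin{equation}\label{goal}
\mathcal P[N](T)\le o(1)\,m(T)\qquad(T\le T_*),
\end{equation}
where $o(1)$ denotes a quantity that tends to $0$ as $c,\ep\to0$.

Put $Y(T)=\|S^{1/(pq)}N(T,S)\|_{\ell^{pq}}$. We have
\begin{equation}\label{N}
S^{1/(pq)}N(T,S)=\sum_{T'\le T}(S/T')^{1/(pq)}\kappa(T'/S)\,T'^Bm(T')^p .
\end{equation}
If $kpq>1$, this is a convolution with a summable kernel, and so
\begin{equation}\label{Y}
Y(T)\lesssim\big\|T'^Bm(T')^p\big\|_{\ell^{pq}(T'\le T)} .
\end{equation}
If $kpq\le1$, then $a>0$ and $b>0$, so this possibility occurs only in Case 1 below. By \eqref{id}, the following three cases cover all $(p,q)$.

\emph{Case 1: $B>0$ and $\Theta_1>0$.} We have $Y(T)\lesssim T^Bm(T)^p$. This follows from \eqref{Y} if $kpq>1$, and from $N\lesssim T^bm(T)^p$ otherwise. By \eqref{P} and \eqref{id},
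\[
\mathcal P[N](T)\lesssim T^{a+qB}m(T)^{pq}=\big(T^{\Theta_1}m(T)\big)^{pq-1}m(T).
\]
If $a>0$, then $\Theta_2>0$, and
\[
T^{\Theta_1}m(T)\lesssim\ep T^{\Theta_1}+\big(\ep\ell(T)T^{\Theta_2}\big)^q=o(1)\qquad(T\le ct_\ep).
\]
If $a\le0$, then $m(T)\lesssim\ep+\ep^q\log T_*\lesssim\ep$, and again $T^{\Theta_1}m(T)=o(1)$.

\emph{Case 2: $a\ge0\ge B$.} Here $\Theta=\Theta_2$. By \eqref{P} and the definition of $m$, it is enough to show that $Y(T)\le o(1)\ep$. We use \eqref{Y}, and write $L=\log T_*$.

If $\Theta_2<0$, then $pa+B<0$ and $m(T)\lesssim\ep T^a\log T$. Hence $Y\lesssim\ep^p$.

If $\Theta_2>0$, then $a>0$ and $L\lesssim\log(1/\ep)$. Hence
\[
Y\lesssim\ep^pL+\ep^{pq}T_*^{pa+B}=\ep^pL+\ep(\ep T_*^{\Theta_2})^{pq-1}=o(1)\ep .
\]

If $\Theta_2=0$ and $a>0$, then $B=-pa<0$ and $L\le c\ep^{-pq(pq-1)}$. Hence $Y\lesssim\ep^p+\ep^{pq}L^{1/(pq)}=o(1)\ep$.

If $a=B=0$, then $L\le c\ep^{-pq(pq-1)/(p^2q+1)}$ and
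\[
Y\lesssim\ep^pL^{1/(pq)}+\ep^{pq}L^{(p^2q+1)/(pq)} .
\]
The second term is $o(1)\ep$. So is the first, because $p>q$ at this point and thus $pq-1<(p-1)(p^2q+1)$.

\emph{Case 3: $a<0$ and $\Theta_1\le0$.} Here $\Theta_2<0$ and $m\approx\ep$. If $\Theta_1=0$, put $B_1=B=-a/q$. If $\Theta_1<0$, choose $B_1$ with $\max\{B,0\}<B_1<-a/q$. Take $0<\delta<\min\{B_1,1/(pq)\}$. Since $kpq>1$, we have $(S/T')^{1/(pq)}\kappa(T'/S)\le(S/T')^\delta$. Thus \eqref{N} gives
\[
S^{1/(pq)}N(T,S)\lesssim\ep^pT^{B_1-\delta}S^\delta .
\]
In the definition of $\mathcal P[N]$ we now sum first over $T'\ge S'$, which is possible because $a+q(B_1-\delta)<0$. Young's inequality then yields
\[
\mathcal P[N](T)\lesssim\ep^{pq}\big\|S^{a+qB_1}\big\|_{\ell^p}.
\]
This is $O(\ep^{pq})$ if $\Theta_1<0$. If $\Theta_1=0$, it is $O(\ep^{pq}(\log T_*)^{1/p})=O(c^{1/p}\ep)$. The proof of \eqref{goal} is complete. \qed

\section{Proof of Theorem \ref{thm3}}

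We keep the notation of Section 3, and all functions are now radial. The fundamental solution is no longer positive, and we allow the solution to be singular at $r=0$. Let $\zeta=r/t$, and fix $0<\delta<1/2$ with
\begin{equation}\label{delta}
\tfrac{n-2}2(p-1)\le2-2\delta,\qquad \tfrac{n-2}2(q-1)\le1-2\delta .
\end{equation}
Define
\[
\|\phi\|_{T,S}=\lb\zeta^{(n-2)/2}\phi\rb_{T,S}+[\zeta^{\delta-3/2}\phi]_{T,S}
+[\zeta^{\delta-1/2}L_0\phi]_{T,S}+[\zeta^{\delta-1/2}\sigma\pa\phi]_{T,S}.
\]
We use the local energy estimate of \cite[Lemma 3.2]{HWY}. On a time interval of bounded length which starts at $t_0$, it states that
\begin{equation}\label{kss}
\|\pa\phi\|_{L^\infty_tL^2_x}+\|r^{\delta-1/2}\pa\phi\|_{L^2_{t,x}}+\|r^{\delta-3/2}\phi\|_{L^2_{t,x}}
\lesssim\|\pa\phi(t_0)\|_{L^2}+\|r^{1/2-\delta}\square\phi\|_{L^2_{t,x}}.
\end{equation}
Recall also that $r^{(n-2)/2}|\phi|\lesssim\|\nabla\phi\|_{L^2}$ for radial $\phi$. After rescaling, these two inequalities control $\|\phi\|_{T,S}$ when $S\approx T$.

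\begin{lemma}\label{rad}
If $F$ is radial and supported in $Q_{T',S'}$, then
\[
\|EF\|_{T,S}\lesssim\kappa(T'/S)\,T'S'[\zeta^{1/2-\delta}F]_{T',S'} .
\]
\end{lemma}

\emph{Proof.} Let $\phi=EF$. We first prove the estimate with $[F]'$ on the right-hand side. If $S\le T/8$, then $\zeta\approx1$ on $Q_{T,S}$, and Lemma \ref{L2} applies. If $S>T/8$, take a smooth radial cut-off $\chi$ which equals $1$ on $Q_{T,S}$, is supported in $\{T/2\le t\le4T,\ \sigma\ge S/2\}$, and satisfies $\pa^\alpha\chi=O(T^{-|\alpha|})$. The rescaled form of \eqref{kss}, applied to $\chi\phi$, gives
\[
\|\phi\|_{T,S}\lesssim T^2[\chi F]'+\sum\big([\phi]_{T'',S''}+[\sigma\pa\phi]_{T'',S''}\big),
\]
where the sum is over $T''\approx S''\approx T$. The first term vanishes unless $T'\approx S'\approx T$, and the sum is estimated by \eqref{en}. This proves the unweighted estimate.

The weight on $F$ matters only if $S'>T'/8$. In that case $\phi$ is supported in $\{\sigma>T'/8\}$, and \eqref{kss} on $T'\le t\le4T'$ proves the lemma for $T\le2T'$. Take a cut-off $\theta(t)$ which rises from $0$ to $1$ on $[2T',3T']$, with $\theta^{(j)}=O(T'^{-j})$. For $t\ge3T'$ we have $\phi=E\tilde F$, where $\tilde F=2\theta'\pa_t\phi+\theta''\phi$. This source is supported in a bounded number of sets $Q_{2T',S''}$ with $S''\approx T'$, and \eqref{kss} gives $[\tilde F]_{2T',S''}\lesssim[\zeta^{1/2-\delta}F]'$. The unweighted estimate for $E\tilde F$ finishes the proof. \qed

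\medskip
\emph{Proof of Theorem \ref{thm3}.} By \eqref{cut}, \eqref{kss} and Lemma \ref{rad}, the bound \eqref{free} holds for radial free waves with $\|\phi\|_{T,S}$ on the left. We now put
\[
\sV(T,S)=\|v\|_{T,S},\qquad
\sW(T,S)=\lb\zeta^{(n-2)/2}w\rb_{T,S}+[\zeta^{\delta-3/2}w]_{T,S}.
\]
Choose $T_*$ as before. Let $\mathcal B$ be the set of radial functions $w$ on $[2,2T_*)\times\R^n$ which are supported in $\{\sigma\ge1\}$ and satisfy \eqref{ball}. It is a non-empty closed convex subset of $L^p_{\rm loc}$. For $w\in\mathcal B$, define $v$, $u$ and $\widehat w$ by \eqref{map}. By \eqref{delta},
\begin{align*}
[\zeta^{1/2-\delta}|w|^p]_{T',S'}&\lesssim T'^{\,b-1}\sW(T',S')^p,\\
[\zeta^{1/2-\delta}|v|^{q-1}Dv]_{T',S'}&\lesssim T'^{\,a-1}\sV(T',S')^q .
\end{align*}
The first inequality and Lemma \ref{rad} give \eqref{V}. Also $v\in C_tH^1$ by \eqref{kss}, so that \eqref{conf} is valid. The second inequality and Lemma \ref{rad} show that $\|u_1\|_{T,S}+T^{-1}\|u_2\|_{T,S}$ is bounded by a multiple of the right-hand side of \eqref{W}. Since $\rho^2\widehat w=2tu_1-u_2$, we obtain \eqref{W}. By Lemma \ref{seq}, the map $w\mapsto\widehat w$ sends $\mathcal B$ into itself.

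The same bounds show that, on compact time intervals and uniformly for $w\in\mathcal B$, the functions $v$ and $\widehat w$ are bounded in $H^1_{t,x}$ and are $O(r^{-(n-2)/2})$. Since $p,q<2n/(n-2)$, Rellich's theorem and dominated convergence show that they lie in compact subsets of $L^q_{\rm loc}$ and $L^p_{\rm loc}$, respectively.

If $w_j\to w$ in $\mathcal B$, then $v_j\to v$ as distributions, and hence in $L^q_{\rm loc}$ by compactness. In the same way $\widehat w_j\to\widehat w$ in $L^p_{\rm loc}$. The map is therefore continuous and has relatively compact image. By the Schauder--Tychonoff theorem it has a fixed point, and the corresponding pair $(u,v)$ is a weak solution. \qed

\end{document}
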